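\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Or}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Maximal partial spreads with extendible bases]
{On maximal symplectic partial spreads whose mutually unbiased bases can be extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mutually unbiased bases of a maximal symplectic partial spread need not form a maximal set. In every characteristic we construct weakly unextendible sets that can be extended. In $\C^d$, $d=2^n$, there are such sets of size $O(n^6)$ to which $d^{1/2-o(1)}$ bases can be added, for infinitely many $n$.
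\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime and $d=p^n$. A symplectic partial spread $\Sigma$ of an $\Sp(2n,p)$-space determines a set $\cB(\Sigma)$ of $|\Sigma|$ mutually unbiased bases (MUBs) of $\C^d$, the eigenbases of commuting classes of Pauli operators \cite{BBRV}. Much of the interest in \emph{maximal} symplectic partial spreads \cite{Ka2,Th} comes from the search for unextendible sets of MUBs. However, the maximality of $\Sigma$ says only that no further \emph{Pauli} eigenbasis can be added to $\cB(\Sigma)$. Mandayam, Bandyopadhyay, Grassl and Wootters \cite{MBGW} call such a set \emph{weakly unextendible}. They call a set of MUBs \emph{strongly unextendible} if no vector is unbiased to all of its members. Does the geometric condition imply the physical one?

The earlier results point towards a positive answer. Weakly unextendible sets in dimensions $4$ and $8$ were shown to be strongly unextendible in \cite{MBGW}. Sz\'ant\'o \cite{Sz} did the same for a family in dimension $p^2$, and there is related numerical evidence in \cite{HM}. Jedwab and Yen \cite{JY} gave strongly unextendible sets of size $d/2+1$ when $d$ is a power of $4$. Nietert, Szil\'agyi and Weiner \cite{NSW} proved that a weakly unextendible set of size at least $d+1-\sqrt d$ cannot be enlarged to a complete set. We know of no previous example in which the two notions differ.

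We will show that they differ in every characteristic, and that the difference can be exponential in $n$. Implied constants depend only on $p$.

\begin{theorem}\label{main}
For each row of Table~\ref{table}, an $\Sp(2n,p)$-space has a maximal symplectic partial spread $\Sigma$ of the stated size such that $\cB(\Sigma)$ is contained in a set of $|\Sigma|+t$ mutually unbiased bases of $\C^d$, $d=p^n$.

In particular, for every prime $p$ and all sufficiently large $n$, some weakly unextendible set of MUBs of $\C^{p^n}$ can be extended.
\end{theorem}

\begin{table}[ht]
\caption{Maximal symplectic partial spreads with $t$ further bases}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $n$ & $|\Sigma|$ & $t$ is at least\\
\hline\hline
$2$ & infinitely many & $O(n^6)$ & $d^{1/2}/O(n^6)$\\ \hline
$2$ & all large & $O(n^6)$ & $d^{1/3}/O(n^{18})$\\ \hline
odd, $\not\equiv1\pmod 3$ & infinitely many & $O(n^6)$ & $d^{1/4}/10$\\ \hline
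odd, $\not\equiv1\pmod 3$ & all large & $O(n^6)$ & $d^{1/5}/O(n^{18})$\\ \hline
$\equiv1\pmod 3$ & all large & $O(n^2)$ & $1$\\ \hline
$>2\cdot10^5$ & $36$ & $p^3+1$ & $p^9/10$\\ \hline
\end{tabular}
\end{table}

There is an older parallel question. Maximal partial spreads are a standard source of nets that cannot be embedded in planes \cite{Br}, although maximality directly excludes only those new parallel classes that consist of the cosets of a subspace. A net of order $2^u$ has at most $2^u+1$ parallel classes, so the exponential term in the next result is as large as it could be.

\begin{theorem}\label{nets}
For infinitely many $u$, the space $\F_2^{2u}$ has a maximal partial spread of size $O(u^6)$ whose net can be enlarged by $2^u/O(u^6)$ parallel classes. Over every prime field there are maximal partial spreads whose nets can be enlarged.
\end{theorem}

Both theorems come from ovoids of $\Or^+(8,r)$-spaces. An anisotropic subspace has at most $r^2$ vectors, whereas an ovoid provides $r^3$ vectors with nonsingular differences. This has the following effect in an $\Or^+(2m,r)$-space. Every additive subgroup of order $r^m$ meets a random totally singular $m$-space with probability at least about $r^{-2}$. On the other hand, there are nonlinear sets of size $r^m$ whose differences meet it with probability only about $r^{-3}$. Thus $r^3$ random totally singular $m$-spaces ought to block all of the subgroups while missing many of the nonlinear sets.

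The nonlinear sets are constructed in Section~\ref{tiles}. In Section~\ref{random} we arrange for the random subspaces to be pairwise disjoint while remaining independent, and Section~\ref{maximal} combines the two constructions. Section~\ref{lift} passes to symplectic spaces. It uses a randomized form of the construction $A\mapsto A\oplus A^\perp$ in \cite[Sec.~5]{Ka2}, together with the method of Wocjan and Beth \cite{WB} for obtaining MUBs from nets. Random choices were used earlier by G\'acs and Sz\H onyi \cite{GS} to produce maximal partial line spreads.

\section{Background}\label{background}

Throughout, $r=p^h$ and $\zeta=e^{2\pi i/p}$. We write $Q$ for the quadratic form of an orthogonal space, and $(\ ,\ )$ for the bilinear form of an orthogonal or symplectic space. ``Totally singular'' and ``totally isotropic'' are abbreviated t.s.\ and t.i. Two subspaces \emph{meet} if their intersection is nonzero.

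\para{Partial spreads and ovoids.}
A \emph{partial spread} of a $2e$-dimensional space is a set of $e$-spaces no two of which meet. It is a \emph{spread} if it covers the space, and it is \emph{orthogonal} or \emph{symplectic} if its members are t.s.\ or t.i. Every $\Sp(2e,p)$-space has a symplectic spread, of size $p^e+1$. An \emph{ovoid} of an $\Or^+(8,r)$-space is a set of $r^3+1$ pairwise non-perpendicular singular points. We use the following known results.

\begin{itemize}
\item[(O1)] An $\Or^+(8,r)$-space has an ovoid if $r$ is even or $r\not\equiv1\pmod3$ \cite{Ka1}, and also if $r$ is prime \cite{CKW}.
\item[(O2)] If $e$ is even then an $\Or^+(2e,q)$-space has an orthogonal partial spread of size $q^{e/2}+1$ \cite[Sec.~5]{Ka2}. If $q$ is also even then it has one of size $q^{e-1}+1$ \cite{Di,Dye}.
\end{itemize}

\para{Nets.}
A \emph{net} of order $N$ is a family of partitions (\emph{parallel classes}) of a set of size $N^2$ into \emph{lines} of size $N$, such that lines of different classes have exactly one common point. The cosets of the members of a partial spread form a net.

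Let $U=\F_p^{2u}$. A \emph{tile} is any subset $T\subset U$ of size $p^u$. Write
$$\Delta T:=\{x-y\mid x,y\in T,\ x\ne y\},$$
and call tiles $T$ and $T'$ \emph{transverse} if $\Delta T\cap\Delta T'=\emptyset$. In that case $(x,x')\mapsto x-x'$ is a bijection $T\times T'\to U$, so that each translate of $T$ has exactly one point in each translate of $T'$. If $T$ is transverse to a $u$-space $A$ then $\{T+a\mid a\in A\}$ is a partition of $U$.

We say that a nonempty partial spread $\cA$ of $U$ \emph{admits $t$ tiles} if there are $t$ pairwise transverse tiles, each transverse to all members of $\cA$. By the preceding remarks, its net can then be enlarged by $t$ parallel classes.

\para{Pauli operators.}
Orthonormal bases of $\C^d$ are \emph{mutually unbiased} if $|\langle b,b'\rangle|^2=1/d$ whenever $b$ and $b'$ come from different bases. For an $n$-dimensional $\F_p$-space $U$ with dual $U^*$, give $U\oplus U^*$ the symplectic form $\xi'(a)-\xi(a')$. Define operators on $\C^U\cong\C^d$ by
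$$D(a,\xi)\,e_x:=\zeta^{\xi(x)}e_{x+a}.$$
Orthogonal sums of symplectic spaces correspond to tensor products of these operators.

If $X$ is a t.i.\ $n$-space then the $D(x)$, $x\in X$, span the algebra of operators that are diagonal in an orthonormal basis $\cB(X)$. Those with $x\ne0$ span the diagonal operators of trace $0$. Consequently, for a unit vector $\psi$,
\begin{equation}\label{unbiased}
\psi\text{ is unbiased to }\cB(X)\iff\langle\psi,D(x)\psi\rangle=0\text{ whenever }0\ne x\in X.
\end{equation}
The bases $\cB(X)$ and $\cB(X')$ are unbiased if and only if $X\cap X'=0$ \cite{BBRV,Th}. We write $\cB(\Sigma):=\{\cB(X)\mid X\in\Sigma\}$.

\para{Counting.}
We need three standard facts.
\begin{itemize}
\item[(C1)] (Warning \cite{Wa}.) If polynomials over $\F_p$ in $a$ variables have degrees summing to at most $b$, and have a common zero, then they have at least $p^{a-b}$ common zeros.
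\item[(C2)] Let $f$ be the sum of a quadratic form and an affine function on an $\F_p$-space $L$, and let $R$ be the radical of the associated bilinear form. Then $\big|\sum_{x\in L}\zeta^{f(x)}\big|^2\le|L||R|$. (Expand the square.)
\item[(C3)] Let $\nu$ count the events that occur in a finite family of events. If the expectation of $\nu$, conditioned on any one of the events, is at most $c$, then $\Pr(\nu>0)\ge\Ex\nu/c$. (Indeed, $(\Ex\nu)^2\le\Pr(\nu>0)\,\Ex\nu^2$ and $\Ex\nu^2\le c\,\Ex\nu$.)
\end{itemize}

\section{Tiles from ovoids}\label{tiles}

In this section $U$ is an $\Or^+(2m,r)$-space with $m\ge3$, and we assume that an $\Or^+(8,r)$-space has an ovoid. Tiles of $U$ have size $r^m$.

\begin{lemma}\label{tile}
For each t.s.\ $(m-3)$-space $Y$ there is a tile $T(Y)\subset Y^\perp$ such that every singular vector in $\Delta T(Y)$ lies in $Y$.
\end{lemma}

\begin{proof}
The quotient $R:=Y^\perp/Y$ is an $\Or^+(6,r)$-space. Adjoin singular vectors $z,z'$ with $(z,z')=1$, and take an ovoid of $\langle z,z'\rangle\perp R$ containing $\langle z\rangle$. Its other points have the form $\langle z'+x-Q(x)z\rangle$, where $x$ runs through a set $T_0$ of $r^3$ vectors of $R$. The inner product of two of these vectors is $-Q(x-x')$, and hence $Q(x-x')\ne0$ for distinct $x,x'\in T_0$. Let $T(Y)$ be the preimage of $T_0$ in $Y^\perp$.
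\end{proof}

\begin{lemma}\label{transverse}
Let $Y$ and $Y'$ be t.s.\ $(m-3)$-spaces.
\begin{itemize}
\item[\rm(i)] $T(Y)$ is transverse to every t.s.\ $m$-space that does not meet $Y$.
\item[\rm(ii)] If $Y\cap Y'=0$ and $\dim(Y\cap Y'^\perp)\ge3$, then $T(Y)$ and $T(Y')$ are transverse.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma~\ref{tile}.

(ii) The two kernels of the pairing $Y\times Y'\to\F_r$ have the same dimension. Hence $(Y\cap Y'^\perp)\oplus(Y'\cap Y^\perp)$ is a t.s.\ subspace of dimension at least $6$. It lies in the $6$-space $Y^\perp\cap Y'^\perp$, which is therefore t.s. A vector in $\Delta T(Y)\cap\Delta T(Y')$ would thus be singular, and so would lie in $Y\cap Y'=0$.
\end{proof}

Write
\begin{equation}\label{t0}
t_0:=\begin{cases}r^{m-3}&\text{if $r$ is even,}\\ r^{m/2}&\text{if $r$ is odd.}\end{cases}
\end{equation}

\begin{lemma}\label{family}
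If $6\mid m$ then $U$ has a set $\cY$ of $t_0$ t.s.\ $(m-3)$-spaces, any two of which satisfy the hypotheses of Lemma~\ref{transverse}{\rm(ii)}.
\end{lemma}

\begin{proof}
We may assume that $U$ is an $\Or^+(2m/3,r^3)$-space with forms $Q'$ and $(\ ,\ )'$, and that $Q$ is the composition of $Q'$ with the trace map to $\F_r$. By (O2), the $\F_{r^3}$-space $U$ has an orthogonal partial spread of size $t_0+1$. Choose $w\ne0$ in one member. For each of the other members $X$ let
$$Y_X:=\{x\in X\mid(x,w)'=0\}.$$
Since $w\notin X$, this is an $\F_{r^3}$-hyperplane of $X$, and so has $\F_r$-dimension $m-3$. No two of these subspaces meet.

Given two such members $X\ne X'$, write $w=x+x'$ with $x\in X$ and $x'\in X'$. Then $x\ne0$, and $(x,w)'=(x,x')'=Q'(w)=0$, so that $x\in Y_X$. Moreover, $(x,y')'=(w,y')'=0$ for all $y'\in Y_{X'}$. Thus $Y_X\cap Y_{X'}^\perp$ contains $\F_{r^3}x$, which has $\F_r$-dimension $3$.
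\end{proof}

\section{Random orthogonal partial spreads}\label{random}

Let $s\ge3$, let $m\ge4s+2$ be even, and put $k:=r^s+1$. Write an $\Or^+(2m,r)$-space as
$$U=(P\oplus P^*)\perp U_0,$$
where $P$ and $P^*$ are t.s.\ $2s$-spaces and $U_0$ is an $\Or^+(2m-4s,r)$-space. Choose a spread $\{P_1,\dots,P_k\}$ of $P$. The $s$-spaces $I_i:=P_i^\perp\cap P^*$ then form a spread of $P^*$. By (O2) we can also choose an orthogonal partial spread $\{B_0,B_1,\dots,B_k\}$ of $U_0$.

Fix $i\ge1$ for the moment. Put $I:=I_i$, $B:=B_i$ and $e:=m-s$. Since $I^\perp=P_i\oplus P^*\oplus U_0$,
$$I^\perp/I=E\oplus E^*,\qquad\text{where } E:=P_i\oplus B\ \text{ and }\ E^*:=(P^*/I)\oplus B_0$$
are t.s.\ $e$-spaces. We view $E^*$ as the dual of $E$, so that $Q(x,\xi)=\xi(x)$. The annihilator $B^\circ$ of $B$ in $E^*$ is the $s$-space $P^*/I$.

Let $\sigma$ be a uniformly random alternating $\F_r$-bilinear form on $E$ that vanishes on $B\times B$. Its graph
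$$G:=\{(x,\sigma(x,\cdot))\mid x\in E\}$$
is t.s. Let $A_i$ be the preimage of $G$ in $I^\perp$, a t.s.\ $m$-space. Make these choices independently for $i=1,\dots,k$, and let $\cA:=\{A_1,\dots,A_k\}$.

\begin{lemma}\label{disjoint}
$\cA$ is always an orthogonal partial spread, and it covers $P^*$.
\end{lemma}

\begin{proof}
The projection of $A_i$ to $P$ is $P_i$. If $x\in B$ then $\sigma(x,\cdot)\in B^\circ$, so that $A_i\cap(P^*\oplus U_0)\le P^*\oplus B_i$. Also, $A_i\cap P^*=I_i$. Thus, for $i\ne j$, a vector in $A_i\cap A_j$ has $P$-component $0$, then has $U_0$-component in $B_i\cap B_j=0$, and finally lies in $I_i\cap I_j=0$. The $I_i$ cover $P^*$.
\end{proof}

Requiring $G$ to contain given vectors $(x,\xi)$ imposes linear equations on $\sigma$. The probability that this happens is $0$ or $r^{-\rho}$, where $\rho$ depends only on the span $L$ of the first coordinates $x$. Use a basis of $E$ containing bases of $B$ and $L$, and count the free entries in the rows of $\sigma$ that correspond to $L$:
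\begin{equation}\label{ranks}
\begin{array}{c||c|c|c|c|c}
(\dim L,\ \dim L\cap B)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)\\ \hline
\rho&e-1&s&2e-3&e+s-2&2s
\end{array}
\end{equation}
For a single vector $(x,\xi)$ with $x\notin B$, the probability is nonzero exactly when the vector is singular. For $0\ne x\in B$ it is nonzero exactly when $\xi\in B^\circ$.

The next lemma is the main step. In order to obtain maximality over the prime field, we must allow $W$ to be merely additive.

\begin{lemma}\label{hit}
If $W$ is an $\F_p$-subspace of $U$ with $|W|=r^m$ and $W\cap P^*=0$, then each $A_i$ meets $W$ with probability at least $1/(3r^2)$.
\end{lemma}

\begin{proof}
The group $W\cap I^\perp$ maps injectively onto an $\F_p$-subspace $W_1$ of $E\oplus E^*$, with $|W_1|\ge r^e$ and $W_1\cap(0\oplus B^\circ)=0$. It suffices for $G$ to meet $W_1$. Let
$$W_2:=W_1\cap(B\oplus E^*)\qquad\text{and}\qquad K:=W_1\cap(B\oplus B^\circ).$$

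\smallskip
Case 1. $|K|\ge r^{s-1}$. Since $K$ projects injectively into $B$, it contains $r^{s-2}$ vectors whose first coordinates are pairwise $\F_r$-independent. By \eqref{ranks}, each is in $G$ with probability $r^{-s}$, and each pair with probability at most $r^{-2s}$. By inclusion--exclusion, $G$ meets $K$ with probability at least $r^{-2}-r^{-4}/2\ge1/(3r^2)$.

\smallskip
Case 2. $|K|<r^{s-1}$. Then $|W_2|\le|K|r^{e-s}<r^{e-1}$, so that $W_2\ne W_1$.

\smallskip
\emph{There is a singular vector in $W_1-W_2$}: The equation $Q=0$ amounts to $h$ quadratic equations over $\F_p$. If $|W_1/W_2|>r^2$, then (C1) gives a nonzero solution in a complement to $W_2$ in $W_1$.

Otherwise $|W_2|\ge r^{e-2}$. The radical of $B\oplus E^*$ is $0\oplus B^\circ$, and $W_2$ embeds in the nondegenerate quotient, which has order $r^{2(e-s)}$. Let $\Tr\colon\F_r\to\F_p$ be the trace map. For $\lambda\in\F_r^*$, the radical of $\Tr(\lambda(\ ,\ ))$ on $W_2$ therefore has order at most $r^{2(e-s)}/|W_2|$. By (C2), for any $w\in W_1-W_2$ the number of singular vectors in $w+W_2$ is
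$$\frac1r\sum_{\lambda\in\F_r}\ \sum_{w'\in W_2}\zeta^{\Tr(\lambda Q(w+w'))}\ \ge\ \frac{|W_2|-(r-1)r^{e-s}}{r}.$$
This is positive since $s\ge3$.

\smallskip
\emph{There are many}: Let $(x_0,\xi_0)\in W_1-W_2$ be singular. Choose an $\F_p$-linear map $\ell\colon E\to\F_p$ with $\ell(B)=0$ and $\ell(x_0)=1$. By (C1) there is a set $\cV$ of exactly $r^{e-2}/p$ singular vectors $(x,\xi)\in W_1$ with $\ell(x)=1$. Let $\nu:=|\cV\cap G|$. By \eqref{ranks},
$$\Ex\nu=|\cV|\,r^{-(e-1)}=1/(pr).$$

\emph{Correlations}: Condition on the event $v\in G$, for a given $v=(x,\xi)\in\cV$, and consider the vectors $v'=(x',\xi')\in\cV$.

If $x$ and $x'$ are $\F_r$-independent modulo $B$, then $v'\in G$ with conditional probability at most $r^{-(e-2)}$. These vectors contribute at most $1/p$ to the conditional expectation of $\nu$.

Otherwise $x'\equiv\lambda x\pmod B$ for one of the $r/p$ scalars $\lambda$ such that $\ell(\lambda x)=1$. Fix $\lambda$ and write $y:=v'-\lambda v$. Then $v'\in G$ if and only if $y\in G$, and this requires that $y\in B\oplus B^\circ$. The vectors $v'\in W_1$ with the latter property lie in a single coset of $K$. At most one of them has $y=0$. If $y\ne0$ has first coordinate $0$ then $y\notin G$. For each of the others, $y\in G$ with conditional probability at most $r^{-(s-1)}$, by \eqref{ranks}. Hence $\lambda$ contributes at most $1+|K|r^{1-s}\le2$.

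The conditional expectation of $\nu$ is thus at most $(2r+1)/p\le3r/p$. By (C3), $\Pr(\nu>0)\ge1/(3r^2)$.
\end{proof}

The subspaces used in Section~\ref{tiles} are met less often, by a factor of about $r$:

\begin{lemma}\label{miss}
Let $Y$ be a t.s.\ $(m-3)$-space with $Y^\perp\cap P^*=0$, and let $n_i(Y)$ be the number of points of $Y\cap(P^*\oplus B_i)$. Then $A_i$ meets $Y$ with probability at most
$$\frac1{r^2(r-1)}+\frac{n_i(Y)}{r^s}.$$
\end{lemma}

\begin{proof}
The hypothesis implies that $Y\cap P^*=0$ and $\dim(Y\cap I^\perp)=e-3$. Consider the points $\langle(x,\xi)\rangle$ of the image of $Y\cap I^\perp$ in $E\oplus E^*$. Fewer than $r^{e-3}/(r-1)$ of them have $x\notin B$, and each of these is in $G$ with probability $r^{-(e-1)}$. A point with $x\in B$ can be in $G$ only if it comes from $Y\cap(P^*\oplus B_i)$. Then $x\ne0$, and the probability is $r^{-s}$.
\end{proof}

\section{Maximal partial spreads that admit tiles}\label{maximal}

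In the next two results, maximality is among \emph{all} partial spreads of the $\F_p$-space.

\begin{proposition}\label{many}
Suppose that an $\Or^+(8,r)$-space has an ovoid, where $r=p^h$. Let $m\ge18$ be a multiple of $6$, let $u:=mh$, and assume that $r\ge12u^2\ln p$. Then $\F_p^{2u}$ has a maximal partial spread of size $r^3+1$ that admits $\lceil t_0/10\rceil$ tiles, with $t_0$ as in \eqref{t0}.
\end{proposition}

\begin{proof}
Note that $r>2000$. Use the random partial spread $\cA$ of Section~\ref{random} with $s=3$, viewing $U$ as $\F_p^{2u}$.

\smallskip
\emph{Maximality}: There are at most $p^{2u^2}$ $\F_p$-subspaces $W$ of dimension $u$. If $W$ meets $P^*$ then it meets a member of $\cA$, by Lemma~\ref{disjoint}. If not, then by Lemma~\ref{hit} and independence it meets no member with probability at most $\exp(-k/(3r^2))\le\exp(-r/3)\le p^{-4u^2}$. Hence $\cA$ fails to be maximal with probability at most $p^{-2u^2}<1/20$.

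\smallskip
\emph{Tiles}: Let $\cY$ be as in Lemma~\ref{family}, and let $g$ be a uniformly random isometry of $U$, independent of $\cA$. Call $Y\in\cY$ \emph{good} if $Y^g$ meets no member of $\cA$. We claim that each $Y$ is good with probability at least $3/20$.

The isometry group is transitive on the $(r^{m-1}+1)(r^m-1)/(r-1)$ singular points. Since $\dim Y^\perp=m+3$, a given singular point lies in $(Y^g)^\perp$ with probability at most $2r^{4-m}$. As $P^*$ has fewer than $2r^5$ points, $(Y^g)^\perp$ meets $P^*$ with probability at most $4r^{9-m}<0.01$. Each $P^*\oplus B_i$ is a t.s.\ $m$-space, so that
$$\Ex\sum_{i=1}^kn_i(Y^g)=\frac{(r^3+1)(r^{m-3}-1)}{(r-1)(r^{m-1}+1)}\le\frac{r^3+1}{r^2(r-1)}<1.01.$$
By Markov's inequality, $\sum_in_i(Y^g)\ge5$ with probability less than $0.21$. Thus, with probability at least $3/4$, we have $(Y^g)^\perp\cap P^*=0$ and $\sum_in_i(Y^g)\le4$.

Fix such a $g$, and let $\pi_i$ be the probability that $A_i$ meets $Y^g$. By Lemma~\ref{miss}, each $\pi_i\le1/2$ and $\sum_i\pi_i<1.1$. Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, the probability that $Y$ is good is $\prod_i(1-\pi_i)\ge4^{-1.1}>1/5$. This proves the claim.

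The proportion of good members of $\cY$ is at most $1$ and has expectation at least $3/20$. It is therefore at least $1/10$ with probability at least $1/20$. Consequently, for some $\cA$ and $g$ this holds while $\cA$ is maximal. By Lemma~\ref{transverse}, $\cA$ admits the tiles $T(Y^g)$ for the good $Y$.
\end{proof}

If $p\equiv1\pmod3$ then (O1) provides an ovoid only for $r=p$. In order to have partial spreads of unbounded size in that case, we let $s$ grow.

\begin{proposition}\label{one}
Let $p\ge7$, $s\ge3$ and $m=4s+2$, and assume that $p^{s-2}\ge24m^2\ln p$. Then $\F_p^{2m}$ has a maximal partial spread of size $p^s+1$ that admits a tile.
\end{proposition}

\begin{proof}
Use Section~\ref{random} with $r=p$. Let $Y:=P\oplus B'$, where $B'$ has codimension $3$ in $B_0$. This is a t.s.\ $(m-3)$-space with $Y^\perp\cap P^*=0$ and $n_i(Y)=0$ for $1\le i\le k$. By Lemma~\ref{miss}, $A_i$ meets $Y$ with probability at most $1/(6p^2)$.

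Choose the $A_i$ independently, each conditioned not to meet $Y$. Then $\cA$ admits $T(Y)$, by (O1) and Lemma~\ref{transverse}(i).

\emph{Maximality}: Each $W$ in Lemma~\ref{hit} still meets $A_i$ with probability at least $1/(3p^2)-1/(6p^2)=1/(6p^2)$. As in the preceding proof, $\cA$ fails to be maximal with probability at most $p^{2m^2}\exp(-p^{s-2}/6)<1$.
\end{proof}

\section{From nets to symplectic partial spreads}\label{lift}

\begin{proposition}\label{symplectic}
Let $\{A_1,\dots,A_k\}$ be a maximal partial spread of $U=\F_p^{2u}$ that admits $t$ tiles. Let $n=2u+n_0$, where either $n_0=0$ or $p^{n_0}+1\ge k+t$. If $k>8p^2n^2\ln p$, then an $\Sp(2n,p)$-space has a maximal symplectic partial spread $\Sigma$ of size $k$ such that $\cB(\Sigma)$ lies in a set of $k+t$ MUBs.
\end{proposition}

\begin{proof}
Let $V:=(U\oplus U^*)\perp V_0$ for an $\Sp(2n_0,p)$-space $V_0$. Let $C_1,\dots,C_{k+t}$ be distinct members of a symplectic spread of $V_0$ (if $n_0=0$, let all of them be $0$). Let $J_i$ be the annihilator of $A_i$ in $U^*$.

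Fix $i\le k$, and put $C:=C_i$ and $e:=n-u$. As in Section~\ref{random}, $J_i^\perp/J_i=E\oplus E^*$ for the t.i.\ $e$-spaces $E:=A_i\oplus C$ and $E^*:=(U^*/J_i)\oplus C'$, where $C'$ is a t.i.\ complement to $C$ in $V_0$. The annihilator $C^\circ$ of $C$ in $E^*$ is the $u$-space $U^*/J_i$.

Let $G$ be the graph of a uniformly random \emph{symmetric} bilinear form on $E$ that vanishes on $C\times C$. Its preimage $X_i$ in $J_i^\perp$ is a t.i.\ $n$-space. Choose the $X_i$ independently, and let $\Sigma:=\{X_1,\dots,X_k\}$.

\smallskip
\emph{Partial spread}: Each $(a,\xi,v)\in X_i$ satisfies
\begin{equation}\label{layers}
a\in A_i,\qquad a=0\ \Longrightarrow\ v\in C_i,\qquad a=0,\ v=0\ \Longrightarrow\ \xi\in J_i.
\end{equation}
Since $A_i\cap A_j$, $C_i\cap C_j$ and $J_i\cap J_j$ are all $0$ for $i\ne j$, so is $X_i\cap X_j$.

\smallskip
\emph{Maximality}: Let $Z$ be a t.i.\ $n$-space, with projection $\overline Z$ to $U$. Since $Z=Z^\perp$, the subspace $Z\cap U^*$ is the annihilator of $\overline Z$. If $\overline Z+A_i\ne U$ for some $i$, then $Z$ meets $J_i$ and hence meets $X_i$.

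Assume that $\overline Z+A_i=U$ for all $i$. The maximality of $\{A_1,\dots,A_k\}$ forces $\dim\overline Z>u$, so that $\overline Z$ meets every $A_i$. We claim that $Z$ meets each $X_i$ with probability at least $1/(4p^2)$.

As $Z\cap J_i=0$, the space $Z\cap J_i^\perp$ maps injectively onto an $e$-space $Z_1$ of $E\oplus E^*$. This is not contained in $C\oplus E^*$, because $\overline Z$ meets $A_i$. Let $K:=Z_1\cap(C\oplus C^\circ)$. Since $G\cap(C\oplus C^\circ)$ has codimension $u$ in $C\oplus C^\circ$, the claim is clear if $|K|>p^u$. Suppose that $|K|\le p^u$.

Let $\cV:=\{(x,\xi)\in Z_1\mid x\notin C\}$ and $\nu:=|\cV\cap G|$. In the symmetric analogue of \eqref{ranks}, the values of $\rho$ for $(1,0)$, $(2,0)$ and $(2,1)$ are $e$, $2e-1$ and $e+u-1$. Each member of $\cV$ is in $G$ with probability exactly $p^{-e}$, so that $\Ex\nu\ge1/2$.

Condition on $v=(x,\xi)\in G$ for some $v\in\cV$. The $v'=(x',\xi')\in\cV$ with $x$ and $x'$ independent modulo $C$ contribute at most $p^e\cdot p^{1-e}=p$ to the conditional expectation of $\nu$. For each $\lambda\in\F_p^*$, those with $x'\equiv\lambda x\pmod C$ can be in $G$ only if $v'-\lambda v\in K$. As in Lemma~\ref{hit}, they contribute at most $1+|K|p^{1-u}\le1+p$. The total is at most $p+(p-1)(p+1)\le2p^2$, and the claim follows from (C3).

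There are at most $p^{2n^2}$ choices for $Z$, and $p^{2n^2}\exp(-k/(4p^2))<1$. Hence $\Sigma$ is maximal for some choice of the forms.

\smallskip
\emph{Further bases}: Let $T_1,\dots,T_t$ be the given tiles. For each $j$, the lines $L=T_j+a$, $a\in A_1$, partition $U$. For each of these lines choose an orthonormal basis of $\C^L\subset\C^U$ all of whose entries on $L$ have modulus $p^{-u/2}$, such as a Fourier basis. Their union is an orthonormal basis $\mathcal E_j$ of $\C^U$. Put
$$\cB_j:=\{\varphi\otimes b\mid\varphi\in\mathcal E_j,\ b\in\cB(C_{k+j})\}.$$
For $j\ne j'$, the supports of $\varphi\in\mathcal E_j$ and $\varphi'\in\mathcal E_{j'}$ have exactly one common point, so that $|\langle\varphi,\varphi'\rangle|^2=1/|U|$. The bases $\cB(C_{k+j})$ and $\cB(C_{k+j'})$ are also unbiased. Thus $\cB_1,\dots,\cB_t$ are mutually unbiased.

It remains to verify \eqref{unbiased} for $\psi=\varphi\otimes b\in\cB_j$ and $0\ne(a,\xi,v)\in X_i$. We have
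$$\langle\psi,D(a,\xi,v)\psi\rangle=\langle\varphi,D(a,\xi)\varphi\rangle\,\langle b,D(v)b\rangle.$$
The support $L$ of $\varphi$ has exactly one point in each coset of $A_i$. We use \eqref{layers}.
\begin{itemize}
\item If $a\ne0$ then $L\cap(L+a)=\emptyset$, so the first factor is $0$.
\item If $a=0$ and $v\ne0$, then $v\in C_i$. The second factor is $0$ since $b$ is unbiased to $\cB(C_i)$.
\item If $a=0$ and $v=0$, then $\xi$ is a nonzero functional on $U/A_i$. The first factor is $p^{-u}\sum_{x\in L}\zeta^{\xi(x)}=0$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{nets}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $p\not\equiv1\pmod3$. Given a large $n$, let $h$ be the least odd integer such that $r:=p^h\ge12n^2\ln p$. Then $r=O(n^2)$, and an $\Or^+(8,r)$-space has an ovoid by (O1). Moreover, $k:=r^3+1$ satisfies $k=O(n^6)$ and $k>8p^2n^2\ln p$. Proposition~\ref{many} applies to every multiple $m\ge18$ of $6$ such that $u=mh\le n/2$, and provides $t:=\lceil t_0/10\rceil$ tiles.

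\smallskip
\emph{Rows $1$ and $3$}: The integers $n$ that yield a given $h$ form an interval whose length grows exponentially with $h$. Hence $12h\mid n$ for infinitely many $n$. For these take $m:=n/(2h)$, and use Proposition~\ref{symplectic} with $n_0=0$. Since $r^m=d^{1/2}$, we have $t\ge d^{1/2}/(10r^3)$ if $p=2$, and $t\ge d^{1/4}/10$ if $p$ is odd.

\smallskip
\emph{Rows $2$ and $4$}: Let $\theta:=1$ if $p=2$, and $\theta:=1/2$ otherwise, so that $r^{\theta m-3}\le t_0\le r^{\theta m}$. Let $m$ be the largest multiple of $6$ with $(2+\theta)mh\le n$. Then $m\ge18$ for large $n$. Since $n_0=n-2mh\ge\theta mh$, we have $k+t\le r^{\theta m}\le p^{n_0}$, and Proposition~\ref{symplectic} applies. By the choice of $m$ we have $r^{m+6}>d^{1/(2+\theta)}$, so that
$$t\ge d^{\theta/(2+\theta)}/(10r^9).$$

\emph{Row $5$}: Here $p\ge7$. Let $s\ge3$ be least such that $p^{s-2}\ge24n^2\ln p$, and let $m:=4s+2$. Then $k=p^s+1=O(n^2)$, $k>8p^2n^2\ln p$ and $m=O(\log n)$. For large $n$ we have $m\le n$ and $p^{n-2m}\ge k$. Now use Propositions~\ref{one} and~\ref{symplectic}.

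\smallskip
\emph{Row $6$}: Take $r=p$, $m=u=18$ and $n_0=0$. For $p>2\cdot10^5$ we have $p>8\cdot36^2\ln p>12\cdot18^2\ln p$. By (O1), Propositions~\ref{many} and~\ref{symplectic} apply with $t_0=p^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nets}]
Use the partial spreads of $\F_p^{2u}$ obtained in the preceding proof. Each tile provides a new parallel class. In Row~1 we have $u=n/2$, the partial spread has size $r^3+1=O(u^6)$, and there are at least $2^u/(10r^3)$ tiles.
\end{proof}

\section{Concluding remarks}

The maximality of a symplectic partial spread does not by itself give an unextendible set of MUBs. For any particular family, such as those in \cite{Ka2}, a separate argument in $\C^d$ is needed.

Our examples are not explicit, and they occur only for very large $d$. We do not know the least dimension in which weak and strong unextendibility differ.

\begin{remark}
Row~5 of Table~\ref{table} is weaker than the others because of the restriction in (O1). If $\Or^+(8,p^h)$-spaces have ovoids for all large odd $h$, then Rows~3 and~4 hold for the odd prime $p$, with the same proof.
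\end{remark}

A net on at most $d$ points has at most $\sqrt d+1$ parallel classes. Thus Row~1 is within a power of $\log d$ of the limit of our method. It leaves the following undecided.

\begin{question}
Can a weakly unextendible set of MUBs be a proper subset of a complete set?
\end{question}

By \cite{NSW}, such a set would have fewer than $d+1-\sqrt d$ members.

\end{document}
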